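\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Sign-imbalance with boundedly many rows]{Sign-imbalance with boundedly many rows and the Eremenko--Gabrielov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{{\mathbf e}}
\def\sU{{\mathsf U}}
\def\sD{{\mathsf D}}
\def\sH{{\mathsf H}}
\def\G{{\mathcal G}}
\def\hs{{\rm hs}}
\def\vs{{\rm vs}}
\def\ev{{\rm ev}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Lam derived three sign-imbalance identities from a signed differential poset structure on Young's lattice. We extend all three to shapes with at most $N$ rows, for every $N$. We also give an explicit formula, in terms of shifted tableaux, for the sign-imbalance of each partition shape. With the usual definition of Schur $Q$-functions indexed by integer vectors, this proves a conjecture of Eremenko and Gabrielov and Stanley's symmetric function generalization of it.
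\end{abstract}
\maketitle

\section{Introduction}
The {\it sign} of a standard Young tableau is the sign of the permutation obtained by reading it like a book. The {\it sign-imbalance} $I_\lambda$ is the sum of these signs over all tableaux of shape $\lambda$. Put $v(\lambda)=\lambda_2+\lambda_4+\cdots$. For $n\geq 2$,
\begin{equation}\label{eq:old}
\sum_{\lambda\vdash n}(-1)^{v(\lambda)}I_\lambda^2=0,\qquad
\sum_{\lambda\vdash n}(-1)^{v(\lambda)}I_\lambda=0,\qquad
\sum_{\lambda\vdash n}I_\lambda=2^{\lfloor n/2\rfloor}.
\end{equation}
These identities go back to Stanley~\cite{Sta} and were proved in~\cite{Lam1,Rei,Sjo1}. Lam~\cite[Theorem 5.4]{Lam2} obtained them, with an equivalent choice of signs, from operators on Young's lattice satisfying $DU+UD=I$. Extensions to skew shapes appear in~\cite{Kim,Lam2,Sjo2}.

In this paper we evaluate the sums in \eqref{eq:old} when the number of rows is bounded, and we evaluate their individual terms. Let
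$$
\hs(\lambda)=\sum_j\bigl(\lfloor\lambda_{2j-1}/2\rfloor-\lfloor\lambda_{2j}/2\rfloor\bigr),\qquad
\vs(\lambda)=\#\{j\mid \lambda_{2j}\text{ is odd}\}
$$
be Sj\"ostrand's statistics~\cite{Sjo1}, and define
$$
A_N(n)=\sum_{\lambda\vdash n,\ \ell(\lambda)\le N}(-1)^{v(\lambda)}I_\lambda^2,\qquad
B_N(n)=\sum_{\lambda\vdash n,\ \ell(\lambda)\le N}w^{\hs(\lambda)}q^{\vs(\lambda)}I_\lambda .
$$
Thus \eqref{eq:old} is the case $N\ge n$, $w=1$, $q=\pm1$. Theorems~\ref{thm:A} and~\ref{thm:B} determine $A_N(n)$ and $B_N(n)$ for all $N$ and $n$. They are signed analogues of the bounded height formulas of Gessel~\cite{Ges} and Bender--Knuth~\cite{BK}. For example,
\begin{equation}\label{eq:ballot}
A_{2k}(2m+1)=(-1)^{k-1}\,\frac km\binom{2m}{m+k}\qquad(k,m\ge1).
\end{equation}
By \cite[Theorem 4.3]{Rei} or \cite[Proposition 5.3]{Sjo1}, $A_N(n)$ is the number of even minus the number of odd permutations in $S_n$ with no decreasing subsequence of length $N+1$. The case $N=2$ is a theorem of Simion and Schmidt~\cite{SS}, and the vanishing of $A_N(n)$ for $N$ and $n>0$ both even follows from \cite[Section 5]{Sjo1}. We know of no earlier evaluation in the remaining cases with $2<N<n-1$.

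\smallskip
For a single shape, White~\cite{Whi} showed that the sign-imbalance of a rectangle is $0$ or $\pm g^\mu$, where $g^\mu$ counts shifted standard tableaux. Eremenko and Gabrielov conjectured (see \cite[Section 3]{Sta}) that once the number $N$ of parts and the parity of each part are fixed, there are integers $c_i$ and vectors $\gamma_i\in\Z^N$ such that
\begin{equation}\label{eq:EG}
I_\lambda=\sum_i c_i\,g^{(\lambda+\gamma_i)/2}.
\end{equation}
Stanley checked this for $N\le3$ and conjectured a lift to domino functions and Schur $Q$-functions \cite[Conjecture 3.6]{Sta}, leaving the $c_i$ unspecified. Theorem~\ref{thm:EG} proves both conjectures and gives the $c_i$ as the coefficients of explicit determinants. Stanley also proposed a tentative meaning for $g^\mu$ when $\mu$ is not a strict partition, and warned that it might need modification. We use the raising operator definition, and we show that his tentative rule fails for $N=6$.

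\smallskip
In Section~\ref{sec:ops} we realize Lam's operators as multiplication by sums of anticommuting variables, acting on a class of {\it admissible} series. In Section~\ref{sec:series} we construct two such series. Section~\ref{sec:EG} treats single shapes and Section~\ref{sec:sums} treats the sums. We do not consider skew shapes, and since our formula for $I_\lambda$ has terms of both signs, it does not classify the shapes with $I_\lambda=0$.

Several ideas are borrowed. Our local relations are a form of the $q$-wedge relations of Kashiwara, Miwa and Stern~\cite{KMS} at $q^2=-1$, and the link between these and domino strips is due to Lascoux, Leclerc and Thibon~\cite{LLT}. Admissibility is a form of the exchange relations of the six-vertex model, whose polynomial solutions are studied by contour integrals in~\cite{RSZ}. Anticommuting variables also underlie the odd symmetric functions of~\cite{EK}. The proofs below do not rely on these works.

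\section{Young's lattice with $N$ rows}\label{sec:ops}
\subsection{The signed poset}
Fix $N\ge1$. Put $k=\lfloor N/2\rfloor$ and $\delta=(N-1,\dots,1,0)$, let $\e_i$ be the unit vectors, and write $[d]=\{1,\dots,d\}$. Let $Y_N$ be the set of weakly decreasing vectors in $\Z^N$, with $\emptyset$ the zero vector. The diagram of $\lambda\in Y_N$ consists of the boxes $(i,j)$ with $j\le\lambda_i$. A box is {\it black} if $i+j$ is even and {\it white} otherwise. Set $s_i(\lambda)=(-1)^{\lambda_{i+1}+\dots+\lambda_N}$ and
$$
U\lambda=\sum_i s_i(\lambda)\,(\lambda+\e_i),\qquad D\lambda=\sum_i(-1)^{i-1}s_i(\lambda)\,(\lambda-\e_i),
$$
omitting terms outside $Y_N$. Let $\ip{.,.}$ make $Y_N$ orthonormal. A largest entry placed at the end of row $i$ creates $\lambda_{i+1}+\dots+\lambda_N$ inversions. So for a partition $\lambda\vdash n$ in $Y_N$,
\begin{equation}\label{eq:chains}
\ip{U^n\emptyset,\lambda}=I_\lambda,\qquad \ip{D^n\lambda,\emptyset}=(-1)^{v(\lambda)}I_\lambda .
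\end{equation}
Both brackets vanish for all other $\lambda\in Y_N$.

We always write $n=2m+r$ with $r\in\{0,1\}$. Two boxes that do not form a domino can be added in either order, with opposite signs, so $U^2$ adds only dominoes. Hence if $I_\lambda\ne0$, then $\lambda$ has $m$ white boxes, and $\lambda+\delta$ has as many odd entries as $\delta+r\e_1$.

\subsection{Admissible series}
Let $\xi_1,\dots,\xi_N$ be invertible, pairwise anticommuting variables over $\Q(q)$. The squares $u_i=\xi_i^2$ are central. Write $x\in\Z^N$ as $x=2y+\mathbf 1_S$, where $S$ is the set of positions of its odd entries. Then $\xi^x=\xi_1^{x_1}\cdots\xi_N^{x_N}=u^y\xi_S$. For a series $F$ we write
$$
F=\sum_xF(x)\,\xi^x=\sum_SF_S(u)\,\xi_S .
$$
Rational functions are expanded in the region $1\gg|u_1|\gg\dots\gg|u_N|$, that is, in the field $\Q(q)((u_1))\cdots((u_N))$. Put
$$
\Omega=\prod_{i<j}\frac{u_i-u_j}{u_i+u_j},\qquad \sU=\sum_i\xi_i,\qquad \sD=\sum_i(-1)^{i-1}\xi_i^{-1},\qquad \eta_i=\xi_i+\xi_{i+1}.
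$$
The elements $p=\sU^2=\sum u_i$ and $\bar p=\sD^2=\sum u_i^{-1}$ are central. A function is {\it $i$-symmetric} if it is unchanged by $u_i\leftrightarrow u_{i+1}$.

\begin{definition}\label{def:adm}
A Laurent polynomial $V$ in the $\xi_j$ is {\it $i$-admissible} if, for each $S$ containing neither $i$ nor $i+1$, the four functions
$$
V_S,\qquad V_{S\cup\{i,i+1\}},\qquad V_{S\cup\{i\}}-V_{S\cup\{i+1\}},\qquad u_iV_{S\cup\{i\}}+u_{i+1}V_{S\cup\{i+1\}}
$$
are $i$-symmetric and divisible by $u_i+u_{i+1}$. It is {\it admissible} if this holds for all $i<N$.
\end{definition}

Split $V=V^++V^-$ according to whether $x_i+x_{i+1}$ is even or odd. Up to sign, the four functions are the components of $V^+$ and of $V^-\eta_i$. We also allow $V$ to be a power series in an auxiliary variable, or a sum of homogeneous admissible elements of increasing degree. All statements then apply term by term.

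\begin{lem}\label{lem:closed}
Right multiplication by $\eta_i$, by $\xi_i\xi_{i+1}$, by $\xi_j^{\pm1}$ for $j\neq i,i+1$, or by an $i$-symmetric Laurent polynomial in $u$ preserves $i$-admissibility. In particular, right multiplication by $\sU$ or $\sD$ preserves admissibility.
\end{lem}
\begin{proof}
Multiplication by $\eta_i$ replaces the pair $(V^+,V^-\eta_i)$ by $(V^-\eta_i,(u_i+u_{i+1})V^+)$. The other multipliers respect the splitting and commute or anticommute with $\eta_i$. They permute the components of $V^+$ and of $V^-\eta_i$, up to $i$-symmetric factors. For $\sD$, note that $\xi_{i+1}^{-1}-\xi_i^{-1}=\eta_i\xi_i\xi_{i+1}/(u_iu_{i+1})$.
\end{proof}

\begin{lem}\label{lem:local}
Let $V$ be $i$-admissible and $F=\Omega V$. Display only the coordinates $x_i,x_{i+1}$, the others being fixed. For $a\equiv b\pmod2$,
\begin{gather}
F(a,b)=-F(b,a),\label{eq:r1}\\
(-1)^b\bigl(F(a-1,b)+F(b-1,a)\bigr)+F(a,b-1)+F(b,a-1)=0.\label{eq:r2}
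\end{gather}
In particular $F(b,b)=0$ and $F(b-1,b)=(-1)^{b-1}F(b,b-1)$.
\end{lem}
\begin{proof}
The series $(u_i+u_{i+1})\Omega$ is antisymmetric in $u_i,u_{i+1}$, because every other index lies on the same side of $i$ and $i+1$. So \eqref{eq:r1} holds for both $F$ and $F\eta_i$. Finally
$$(F\eta_i)(a,b)=(-1)^{x_{i+2}+\dots+x_N}\bigl((-1)^bF(a-1,b)+F(a,b-1)\bigr),$$
which gives \eqref{eq:r2}.
\end{proof}

Define
$$
\epsilon(\lambda)=(-1)^{\sum_i\lambda_i\binom{N-i}2},\qquad \pi(F)=\sum_{\lambda\in Y_N}\epsilon(\lambda)F(\lambda+\delta)\,\lambda .
$$
A {\it domino strip} $\Gamma$ is a tiling of a skew shape by dominoes, no two of which meet the same column. Let $|\Gamma|$ be its number of dominoes and $\ev(\Gamma)$ its number of vertical dominoes in even columns.

\begin{lem}\label{lem:pieri}
Let $V$ be admissible, $F=\Omega V$ and $\lambda\in Y_N$.
\begin{enumerate}
\item[(a)] We have $\pi(F\sU)=U\pi(F)$ and $\pi(F\sD)=D\pi(F)$.
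\item[(b)] Let $\sH=(1-z\xi_N)^{-1}\cdots(1-z\xi_1)^{-1}$. Then $V\sH$ is admissible, and
$$\ip{\pi(F\sH),\lambda}=\sum_\nu\prod_i\bigl(z\,s_i(\lambda)\bigr)^{\lambda_i-\nu_i}\,\ip{\pi(F),\nu},$$
summed over $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_N\ge\nu_N$.
\item[(c)] Summing over all $\nu$ and all domino strips $\Gamma$ of shape $\lambda/\nu$,
$$\Bigl\langle\pi\Bigl(F\prod_i(1-zu_i)^{-1}\Bigr),\lambda\Bigr\rangle=\sum(-1)^{\ev(\Gamma)}z^{|\Gamma|}\ip{\pi(F),\nu}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x=\lambda+\delta$. We have $\xi^x\xi_i^{\pm1}=(-1)^{\binom{N-i}2}s_i(\lambda)\,\xi^{x\pm\e_i}$, and the first sign is $\epsilon(\lambda)\epsilon(\lambda\pm\e_i)$. If $\lambda\pm\e_i\notin Y_N$, then $x\pm\e_i$ has two equal adjacent entries, so $F$ vanishes there.

(b) Put $F_j=F(1-z\xi_N)^{-1}\cdots(1-z\xi_j)^{-1}$ and $F_{N+1}=F$. Since
$$(1-z\xi_{i+1})^{-1}(1-z\xi_i)^{-1}=\frac{1+z\eta_i-z^2\xi_i\xi_{i+1}}{(1-z^2u_i)(1-z^2u_{i+1})},$$
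Lemma~\ref{lem:closed} shows that $F_j/\Omega$ is $i$-admissible for all $i\ge j$. Now expand $F_1(x)$ by repeated use of $F_j=F_{j+1}+zF_j\xi_j$. This removes boxes from row $1$, then from row $2$, and so on. As in (a), a box of row $j$ has weight $z\,s_j(\lambda)$, and a term vanishes if row $j$ becomes shorter than row $j+1$.

(c) This time put $F_j=F\prod_{i\ge j}(1-zu_i)^{-1}$. Again $F_j/\Omega$ is $i$-admissible for $i\ge j$, and
$$F_j(x)=F_{j+1}(x)+zF_j(x-2\e_j).$$
Suppose $x=\lambda+\delta$ is strictly decreasing. If $j=N$ or $x_j>x_{j+1}+2$, the last term removes a horizontal domino and leaves $\epsilon$ unchanged. If $x_j=x_{j+1}+2$, it vanishes. If $x_j=x_{j+1}+1$, it equals $z(-1)^{x_{j+1}-1}F_j(x-\e_j-\e_{j+1})$ by Lemma~\ref{lem:local}. This is zero unless a vertical domino can be removed from rows $j,j+1$. If that domino is in column $c$, then $x_{j+1}=c+N-j-1$ and $\epsilon$ changes by $(-1)^{N-j-1}$, so the total sign is $(-1)^{c-1}$.

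Thus $F_1(x)$ is a sum over sequences of removals in which the top rows of the dominoes weakly increase. Each domino then lies strictly to the left of the previous one. Conversely, removing the dominoes of a strip from right to left gives such a sequence.
\end{proof}

\begin{lem}\label{lem:sort}
Let $Z$ consist of the $d$ smallest odd integers and the $d'$ smallest even integers that are $\ge e$, where $d+d'\le N$. Suppose the first $d+d'$ entries of $x$ are an arrangement of $Z$, and let $F=\Omega V$ with $V$ admissible. Rearranging these entries multiplies $F(x)$ by a sign depending only on the two arrangements.
\end{lem}
\begin{proof}
Fix the other entries. Consider the vectors in $\Z^{d+d'}$ with all entries $\ge e$, with $d$ odd entries, and with the same sum as $Z$. The only ones with distinct entries are the arrangements of $Z$. If $x_i=x_{i+1}$ then $F(x)=0$. If $x_i<x_{i+1}$, then \eqref{eq:r1} or \eqref{eq:r2} writes $F(x)$ as $\pm F(\dots,x_{i+1},x_i,\dots)$ plus values at vectors of the same class with a smaller sum of squares. Induct on the sum of squares and then on the number of pairs $i<j$ with $x_i<x_j$. This shows that $F$ vanishes on every vector of the class whose sum of squares is less than that of $Z$. So for arrangements of $Z$ the extra terms are zero.
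\end{proof}

\section{Two fundamental series}\label{sec:series}
Let $c_1,\dots,c_N$ be polynomials in $T$ of degree less than $k$, with coefficients polynomial in $u$. Identify $c_j$ with the column of its coefficients of $1,T,\dots,T^{k-1}$, and put
$$
V[c]=\sum_{|S|=k}\det(c_j)_{j\in S}\;\xi_S .
$$

\begin{lem}\label{lem:det}
Suppose that the following hold for each $i<N$.
\begin{enumerate}
\item[(i)] $c_j$ is $i$-symmetric for $j\ne i,i+1$, while $c_i=P-u_{i+1}Q$ and $c_{i+1}=P+u_iQ$ for some $i$-symmetric $P,Q$.
\item[(ii)] When $u_{i+1}=-u_i$, the $c_j$ with $j\neq i,i+1$ are multiples of one polynomial of degree one in $T$.
\end{enumerate}
Then $V[c]$ is admissible.
\end{lem}
\begin{proof}
We check the four functions of Definition~\ref{def:adm}. The first is $i$-symmetric. It vanishes at $u_{i+1}=-u_i$, since its $k$ columns then lie in a space of dimension $k-1$. The second is $u_i+u_{i+1}$ times a determinant with columns $P,Q$ in place of $c_i,c_{i+1}$. By linearity, $V_{S\cup\{i\}}=P'-u_{i+1}Q'$ and $V_{S\cup\{i+1\}}=P'+u_iQ'$ with $P',Q'$ $i$-symmetric. So the last two functions are $-(u_i+u_{i+1})Q'$ and $(u_i+u_{i+1})P'$.
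\end{proof}

\subsection{The empty shape}
Define $W=V[c]$, where
$$
\theta_j(z)=\prod_{l<j}(1+u_lz)\prod_{l>j}(1-u_lz),\qquad c_j=\sum_{a=0}^{k-1}T^a\,[z^{N-2k+2a}]\,\theta_j(z).
$$

\begin{prop}\label{prop:W}
The element $W$ is admissible, and $\pi(\Omega W)=\emptyset$.
\end{prop}
\begin{proof}
Condition (i) is clear. The column $c_j$ records all terms of $\theta_j$ of degree $\equiv N\pmod 2$, so (ii) holds with the factor $1-u_i^2T$.

The series $\Omega W$ is homogeneous in $\xi$ of degree $2k(N-k-1)+k=\binom N2$, and it has no negative powers of $\xi_N$. So $\delta$ is the only strictly decreasing vector at which it can be nonzero.

Write $\delta=2y+\mathbf 1_S$ and $m_a=N-2k+2a$. Then $S=\{m_b+1\mid 0\le b<k\}$. The entries in row $a$ of the determinant $W_S$ involve only squarefree monomials of degree $m_a$. The lexicographically largest such monomial is $u_1\cdots u_{m_a}$, and its coefficient in column $b$ is $1$ if $b\ge a$ and $0$ otherwise. Hence the leading term of $W_S$ is $\prod_au_1\cdots u_{m_a}=u^y$. The leading term of $\Omega$ is $1$, so $(\Omega W)(\delta)=1$.
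\end{proof}

\subsection{Shapes with even columns}
In this subsection $N=2k$ and $\tau=z+z^{-1}$. The Laurent polynomial
$$
\Theta_j=\theta_j(z)\prod_{l=1}^N(1-u_l/z)
$$
has exponents between $-N$ and $N-1$. So it is uniquely $f_j(\tau)+g_j(\tau)/z$ with $f_j,g_j$ of degree less than $N$. Define $\tilde c_j$ by requiring $\tau\,\tilde c_j(\tau^2)$ to be the odd part of $g_j(\tau)-qf_j(\tau)$. Put
$$
\widetilde W=V[\tilde c],\qquad \widetilde F=\Omega\,\widetilde W\prod_{i<j}(1-u_iu_j)^{-1}.
$$
Lemma~\ref{lem:det} applies, the factor in (ii) being
$$(1-u_i^2z^2)(1-u_i^2z^{-2})=(1+u_i^2)^2-u_i^2\tau^2 .$$
Thus $\widetilde W$ and $\widetilde F/\Omega$ are admissible.

\begin{prop}\label{prop:even}
Let $x$ be strictly decreasing with $x_{N-1}\ge3$. Then $\widetilde F(x)=0$ unless $x_{2j-1}=x_{2j}+1$ for all $j$. In that case $\widetilde F(x)=(-q)^{\#\{j\,\mid\, x_{2j}\text{ odd}\}}$.
\end{prop}
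\begin{proof}
We use induction on $k$. Primes denote the objects built from the indices $3,\dots,N$. For $j\ge2$ let $R_j$ be obtained from $(1-u_1u_j)\widetilde F$ by putting $u_1=1/u_j$ in each component.

We first compute $R_2$. Put $u_1u_2=1$, $\sigma=u_1+u_2$ and $E(\tau)=\prod_{l>2}(1+u_l^2-u_l\tau)$. Then
$$
\Theta_1=(z^{-1}-u_2)(\tau-\sigma)E,\quad \Theta_2=(z^{-1}+u_1)(\tau-\sigma)E,\quad \Theta_j=(\tau^2-\sigma^2)\Theta_j'\ \ (j>2).
$$
Therefore $\tilde c_1=(1+qu_2)P$, $\tilde c_2=(1-qu_1)P$ and $\tilde c_j=(T-\sigma^2)\tilde c_j'$, for a polynomial $P$ with $P(\sigma^2)=E(-\sigma)$. So $\widetilde W_S=0$ unless $S$ contains exactly one of $1,2$. Expanding the columns in the basis $1,(T-\sigma^2),T(T-\sigma^2),\dots$ gives
$$
\widetilde W=E(-\sigma)\,K\,\widetilde W',\qquad K=(1+qu_2)\xi_1+(1-q/u_2)\xi_2 .
$$
Now $E(-\sigma)=\prod_{l>2}(u_1+u_l)(u_2+u_l)$ and $(u_1-u_l)(u_2-u_l)=(1-u_1u_l)(1-u_2u_l)$. Hence
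\begin{equation}\label{eq:R2}
R_2=\frac{1-u_2^2}{1+u_2^2}\,K\,\widetilde F' .
\end{equation}

Next we claim that the denominators of $R_j$ involve $u_j$ only through $u_j$, $1+u_j^2$ and $u_l+u_j$ with $l<j$, and that every monomial $\xi^\gamma$ in the expansion of $R_j$ has $\gamma_j\ge\gamma_1-1$. Given the first assertion, the second says that each component of $R_j$ is regular at $u_j=0$, except that a simple pole is allowed if its index set contains $j$ but not $1$. For $j=2$ the claim follows from \eqref{eq:R2}.

Let $j>2$, and let a star denote the exchange $u_{j-1}\leftrightarrow u_j$ of rational functions. By admissibility, $\widetilde F_S=-\widetilde F_S^*$ if $S$ contains both or neither of $j-1,j$. If $S$ contains neither, then $P_1=\widetilde F_{S\cup\{j-1\}}$ and $P_2=\widetilde F_{S\cup\{j\}}$ satisfy
$$
P_1=-\frac{2u_jP_1^*+(u_{j-1}-u_j)P_2^*}{u_{j-1}+u_j},\qquad
P_2=-\frac{(u_j-u_{j-1})P_1^*+2u_{j-1}P_2^*}{u_{j-1}+u_j}.
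$$
The same formulas express $R_j$ in terms of $R_{j-1}^*$. Of $P_1^*$ and $P_2^*$, only the former can contribute a pole at $u_j=0$, and in $P_1$ it is cancelled by the factor $u_j$. This proves the claim.

Finally, expand $\widetilde F$ in partial fractions in $u_1$. The poles $u_1=-u_j$ contribute only negative powers of $u_1$. The degree of $\widetilde W_S$ in $u_1$ is at most $N$, and at most $N-1$ if $1\in S$. So the polynomial part affects only coefficients with $x_1\le2$. Thus $\widetilde F(x)$ is the coefficient of $\xi^x$ in $\sum_jR_j/(1-u_1u_j)$. By the claim, the $j$-th term contributes only if $x_j\ge x_1-1$, which forces $j=2$ and $x_2=x_1-1$. By \eqref{eq:R2} the contribution is then $\widetilde F'(x_3,\dots,x_N)$ if $x_2$ is even, and $-q$ times this if $x_2$ is odd.
\end{proof}

\begin{lem}\label{lem:block}
Put $a_i=u_i$ and $b_i=u_{k+i}$ for $i\in[k]$. Up to a factor independent of $u$,
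$$
\widetilde W_{[k]}=\prod_i(a_i+q)b_i\prod_{i<j}(a_i+a_j)(1-a_ia_j)(b_i+b_j)(1+b_ib_j).
$$
\end{lem}
\begin{proof}
For $j\le k$ we have $g_j-qf_j=E(\tau)h_j(\tau)$, where now $E=\prod_i(1+b_i^2-b_i\tau)$, and $h_j$ has degree less than $k$ and does not involve $b$. So $\widetilde W_{[k]}$ is the product of $\det([\tau^{2i-j}]E)_{i,j\in[k]}$ and the determinant $P(a)$ of the coefficients of the $h_j$.

With $\sigma_i=b_i+b_i^{-1}$, the first determinant is $\pm\prod b_i^k\cdot\det(e_{k-2i+j}(\sigma))$. By the dual Jacobi--Trudi identity, $\det(e_{k-2i+j}(\sigma))=\prod_{i<j}(\sigma_i+\sigma_j)$. This gives the factors involving $b$.

By admissibility, $P$ is symmetric and divisible by each $a_i+a_j$. It vanishes at $a_1a_2=1$, as seen in the previous proof. It is divisible by $a_1+q$, because $\Theta_1$ is $1-a_1/z$ times a polynomial in $\tau$. Its degree in each $a_i$ is at most $2k-1$, so there are no further factors.
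\end{proof}

\section{Sign-imbalance and shifted tableaux}\label{sec:EG}
Let $\phi(u)$ be one of $\prod_l\frac{1+X_lu}{1-X_lu}$, $e^{u}$ and $e^{t(u+1/u)}$. For an integer vector $\mu$ of any length, put
$$\ip{\mu}_\phi=[u^\mu]\,\Omega\prod_i\phi(u_i),$$
with one variable for each entry of $\mu$. The first choice gives the raising operator definition of the Schur $Q$-function $Q_\mu(X)$; see \cite[III.2 and III.8]{Mac}. The second gives $g^\mu/|\mu|!$, where $g^\mu=[u^\mu]\,\Omega\,p^{|\mu|}$. For a strict partition $\mu$ this is the number of shifted standard tableaux. For these two choices a final entry $0$ may be deleted, and a negative final entry gives $0$.

For all three choices we have the familiar relation
\begin{equation}\label{eq:cliff}
\ip{\dots,a,b,\dots}_\phi+\ip{\dots,b,a,\dots}_\phi=2(-1)^a\delta_{a,-b}\,\ip{\dots,\dots}_\phi .
\end{equation}
Indeed, adding the expansions of $\frac{u_i-u_{i+1}}{u_i+u_{i+1}}$ and of $\frac{u_{i+1}-u_i}{u_{i+1}+u_i}$, each in its own region, gives $2\sum_{j\in\Z}(-u_{i+1}/u_i)^j$. At $u_{i+1}=-u_i$ all other factors involving these two variables cancel.

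A semistandard domino tableau of shape $\lambda/(r)$ is a sequence of domino strips $\Gamma_1,\Gamma_2,\dots$ leading from the partition $(r)$ to $\lambda$. Put
$$\G_\lambda(X)=\sum\prod_l(-1)^{\ev(\Gamma_l)}X_l^{|\Gamma_l|},$$
summed over these tableaux. For a fixed shape, the numbers of vertical dominoes in odd and in even columns have constant difference. So the cospin of a tableau is $\max\ev-\ev$, and $\G_\lambda$ is the signed domino function on the left side of \cite[Conjecture 3.6]{Sta}. As there, $f(X/X)$ denotes the image of $f$ under $p_{2i-1}\mapsto2p_{2i-1}$, $p_{2i}\mapsto0$.

\begin{thm}\label{thm:EG}
Let $\lambda\vdash 2m+r$ have at most $N$ parts. Write $\lambda+\delta=2y+\mathbf 1_S$ and $(W\sU^r)_S=\sum_\beta c_\beta u^\beta$. Then
$$
I_\lambda=\epsilon(\lambda)\sum_\beta c_\beta\,g^{y-\beta},\qquad
\G_\lambda(X/X)=\epsilon(\lambda)\sum_\beta c_\beta\,Q_{y-\beta}(X).
$$
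The integers $\epsilon(\lambda)c_\beta$ and the vectors $\gamma=\delta-\mathbf 1_S-2\beta$, for which $y-\beta=(\lambda+\gamma)/2$, depend only on $N$ and the parities of the parts of $\lambda$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:W} and Lemma~\ref{lem:pieri}(a), we have $U^n\emptyset=\pi(\Omega W\sU^rp^m)$. Take the coefficient of $\lambda$ and use \eqref{eq:chains}. By homogeneity $|y-\beta|=m$ whenever $c_\beta\neq0$, so this is the first formula.

Similarly $\pi(\Omega W\sU^r)=(r)$. Applying Lemma~\ref{lem:pieri}(c) once for each variable $X_l$ gives
$$
\G_\lambda(X)=\epsilon(\lambda)\,[u^y]\;\Omega\,(W\sU^r)_S\prod_{i,l}(1-X_lu_i)^{-1}.
$$
The substitution $X\mapsto X/X$ sends $\prod_l(1-X_lu)^{-1}$ to $\prod_l\frac{1+X_lu}{1-X_lu}$.
\end{proof}

For example,
\begin{align*}
I_{(2a+1,2b+1,2c+1)}&=g^{(a,b+1,c)}+2g^{(a+1,b,c)}+g^{(a+1,b+1,c-1)},\\
I_{(2a,2b,2c,2d)}&=g^{(a,b,c,d)}-g^{(a+1,b,c-1,d)}-g^{(a,b+1,c,d-1)}\\
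&\qquad-2g^{(a+1,b,c,d-1)}-g^{(a+1,b+1,c-1,d-1)}.
\end{align*}
The table in the arXiv version of \cite{Sta} omits the middle term of each. The values $I_{(3,1,1)}=2$ and $I_{(4,4,2,2)}=0$ show that these terms are needed.

Stanley normalizes \eqref{eq:EG} by requiring each $\gamma_i$ to have sum $-r$, as ours do. In the $Q$-function version this is forced by homogeneity. His tentative rule deletes trailing zeros, returns $0$ if a negative or repeated entry remains, and otherwise sorts with a sign.

\begin{prop}\label{prop:unique}
With this normalization the coefficients in \eqref{eq:EG} are unique. Under the tentative rule, no normalized formula \eqref{eq:EG} holds for all partitions with six even parts.
\end{prop}
\begin{proof}
When all entries of $\mu$ are positive, both definitions give Schur's formula
$$g^\mu=\frac{|\mu|!}{\prod\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j};$$
see \cite[III.8]{Mac}. Let $P=\sum c_\beta u^\beta\ne0$ be a homogeneous Laurent polynomial. For large $y$, the sum $\sum c_\beta g^{y-\beta}$ is $(|y|-\deg P)!/\prod y_i!$ times a rational function of $y$, whose leading homogeneous part is $P(y)\Omega(y)$. So the sum is nonzero for generic large $y$. Hence, under either rule, the coefficients must be those of Theorem~\ref{thm:EG}.

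Now take $\lambda_5=\lambda_6=2$, with $\lambda_1,\dots,\lambda_4$ large and even. Then $S=\{1,3,5\}$, $y_5=y_6=1$, and $\beta_i\in\{0,1,2\}$. By \eqref{eq:cliff}, the two rules agree on $y-\beta$ unless it ends in $(-1,1)$. In that case the tentative rule gives $0$, while $g^{(\mu,-1,1)}=-2g^\mu$. A direct expansion gives
$$[u_5^2u_6^0]\,W_{\{1,3,5\}}=u_2u_4(u_1u_2+2u_1u_3+u_1u_4+u_2u_3-u_3u_4)\neq0 .$$
By the first paragraph, the two rules give different totals for generic $\lambda_1,\dots,\lambda_4$.
\end{proof}

\section{Sums over shapes with at most $N$ rows}\label{sec:sums}
\subsection{Sums of squares}
In this subsection $\phi(u)=e^{t(u+1/u)}=\sum_aJ_a(t)u^a$. Thus
$$J_a=J_{-a}=\sum_{j\ge0}\frac{t^{2j+a}}{j!\,(j+a)!}\qquad(a\ge0)$$
is a modified Bessel function of argument $2t$. For $a\ge0$ and $b\ge1$ define
$$
M_{a0}=J_a(t),\qquad M_{ab}=\delta_{ab}-2b(-1)^b\int_0^tJ_a(s)J_b(s)\,\frac{ds}s .
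$$

\begin{thm}\label{thm:A}
For $k,m\ge1$ we have $A_{2k}(2m)=0$, and $A_{2k}(2m+1)$ is given by \eqref{eq:ballot}. For $k,m\ge0$ we have $A_{2k+1}(2m+1)=A_{2k+1}(2m)$, and
$$
\sum_{m\ge0}A_{2k+1}(2m)\,\frac{t^{2m}}{m!^2}=\det(M_{ab})_{0\le a,b\le k}.
$$
\end{thm}
\begin{proof}
Fix $r$ and put $\mathcal A(t)=\sum_mA_N(2m+r)t^{2m}/m!^2$, so that $\mathcal A(0)=1$. Let $F_m=\Omega W\sU^r(p\bar p)^m$. By \eqref{eq:chains} and Lemma~\ref{lem:pieri}(a),
$$A_N(2m+r)=\ip{D^{2m}U^{2m+r}\emptyset,(r)}=\pm F_m(\delta+r\e_1),$$
with a sign independent of $m$. The entries of $\delta+r\e_1$ are the $d$ smallest odd and the $d'$ smallest even nonnegative integers, where
$$
\{d,d'\}=\begin{cases}\{k,k\}&\text{if }N=2k,\ r=0,\\ \{k-1,k+1\}&\text{if }N=2k,\ r=1,\\ \{k,k+1\}&\text{if }N=2k+1.\end{cases}
$$
By Lemma~\ref{lem:sort} we may evaluate $F_m$ instead at the vector
$$(2d-1,\dots,3,1,\,2d'-2,\dots,2,0)=2y+\mathbf 1_{[d]}.$$

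Split the variables into the blocks $u_1,\dots,u_d$ and $u_{d+1},\dots,u_N$, and let $\prod'$ run over pairs $i<j$ in the same block. By admissibility, $(W\sU^r)_{[d]}$ is symmetric in each block and divisible by $\prod'(u_i+u_j)$. Its degree is $|y|=\binom d2+\binom{d'}2$, so it is a constant multiple of this product. Comparing values at $t=0$, we obtain
$$
\mathcal A(t)=\CT\;u^{-y}\,\Omega\,{\prod}'(u_i+u_j)\prod_i\phi(u_i),
$$
where $\CT$ denotes the constant term in $u$. The series multiplying $u^{-y}$ is antisymmetric in each block. So we may replace $u^{-y}$ by $\prod'(u_i^{-1}-u_j^{-1})/(d!\,d'!)$. This gives
\begin{equation}\label{eq:ct}
\mathcal A(t)=\frac1{d!\,d'!}\CT\;\Omega\,{\prod}'\Bigl(\frac{u_j}{u_i}-\frac{u_i}{u_j}\Bigr)\prod_i\phi(u_i).
\end{equation}

By \eqref{eq:cliff}, the rule $\ip{\Phi_{\mu_1}\cdots\Phi_{\mu_L}}=\ip{\mu}_\phi$ defines a linear functional on the Clifford algebra with generators $\Phi_a$, $a\in\Z$, and relations $\Phi_a\Phi_b+\Phi_b\Phi_a=2(-1)^a\delta_{a,-b}$. Let $E_d$ be the signed average of $\Phi_{d-1}\Phi_{d-3}\cdots\Phi_{1-d}$ over the $d!$ orders of its factors. Expanding the two Vandermonde products in \eqref{eq:ct} gives $\mathcal A(t)=\ip{E_dE_{d'}}$.

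Put $\Phi_a^\pm=\Phi_a\pm\Phi_{-a}$. The elements $\Phi_a^+$ $(a\ge0)$ and $\Phi_a^-$ $(a\ge1)$ anticommute pairwise. It follows that
$$\omega_0=\tfrac12\Phi_0^+,\qquad \omega_a=\tfrac12(-1)^a\Phi_a^+\Phi_a^-\quad(a\ge1)$$
are commuting elements with square $1$. Since $E_d$ is alternating and multilinear in its factors, $E_d=\pm\omega_{d-1}\omega_{d-3}\cdots$, the product ending with $\omega_1$ or $\omega_0$. Hence in the three cases above
\begin{equation}\label{eq:three}
\mathcal A(t)=\pm1,\qquad \mathcal A(t)=\pm\ip{\omega_k},\qquad \mathcal A(t)=\pm\ip{\omega_0\omega_1\cdots\omega_k}.
\end{equation}

To evaluate these, differentiate in $t$ and use $aJ_a=t(J_{a-1}-J_{a+1})$:
$$
\frac d{dt}\ip{\Phi_a\Phi_b}=[u_1^au_2^b]\,(u_1-u_1^{-1}-u_2+u_2^{-1})\phi(u_1)\phi(u_2)=\frac{a-b}t\,J_aJ_b .
$$
At $t=0$, the value $\ip{\Phi_a\Phi_b}$ is $2(-1)^b$ if $b=-a>0$, is $1$ if $a=b=0$, and is $0$ otherwise. Therefore $\ip{\Phi_a^+\Phi_b^+}=\ip{\Phi_a^-\Phi_b^-}=0$ for distinct $a,b\ge0$, and
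$$
\ip{\Phi_b^-}=0,\qquad \ip{\Phi_a^+}=2M_{a0},\qquad \ip{\Phi_a^+\Phi_b^-}=2(-1)^bM_{ab}\quad(b\ge1).
$$
In particular $\ip{\omega_k}=M_{kk}$.

Schur's identity writes $\Omega$ as the Pfaffian of the matrix $\bigl(\frac{u_i-u_j}{u_i+u_j}\bigr)$, bordered by $1$'s if its size is odd. So for linear combinations $\chi_i$ of the $\Phi_a$, the value $\ip{\chi_1\cdots\chi_L}$ is the Pfaffian with entries $\ip{\chi_i\chi_j}$ for $i<j$, bordered by the $\ip{\chi_i}$ if $L$ is odd. For $\omega_0\cdots\omega_k$ the only nonzero entries pair a $\Phi_a^+$ with a $\Phi_b^-$ or with the border. Thus $\ip{\omega_0\cdots\omega_k}=\pm\det(M_{ab})$.

At $t=0$ the matrix $(M_{ab})$ is the identity, so the three series in \eqref{eq:three} are exactly $1$, $M_{kk}$ and $\det(M_{ab})$. Finally $m!^2[t^{2m}]J_k^2=\binom{2m}{m+k}$, which gives \eqref{eq:ballot}.
\end{proof}

For instance, $A_3(4)=-1$, $A_3(6)=-3$ and $A_4(7)=-4$. Taking $2k\ge n$ recovers the first identity of \eqref{eq:old}.

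\subsection{Linear sums}
Expand the following in nonnegative powers of $t$ and of $b_1,\dots,b_k$ in the denominators:
$$
\mathcal B_k(t;w)=\CT_b\prod_{i<j}\Bigl(1-\frac{b_j}{b_i}\Bigr)\prod_{i\le j}\frac{1-b_ib_j}{1+b_ib_j}\;\prod_{i=1}^k\frac{1+qb_i}{1-wb_i}\,e^{t(b_i+1/b_i)} .
$$

\begin{thm}\label{thm:B}
For $r\in\{0,1\}$ we have
$$
\sum_{m\ge0}B_{2k}(2m)\frac{t^m}{m!}=\mathcal B_k(t;w),\qquad
\sum_{m\ge0}B_{2k+1}(2m+r)\frac{t^m}{m!}=e^{wt}\,\mathcal B_k(t;0).
$$
The remaining values are given by $B_{2k}(2m+1)=B_{2k}(2m+2)/(w+q)$.
\end{thm}
\begin{proof}
{\it Even $N$ and even $n$.} Let $N=2k$, $F=\widetilde F/(u_1\cdots u_N)$ and $w=z^2$. Let $\lambda\vdash2m$ satisfy $I_\lambda\ne0$, and put $\rho_j=\lambda_{2j-1}-\lambda_{2j}$. We compute $\ip{\pi(F\sH),\lambda}$ by Lemma~\ref{lem:pieri}(b). Every $\nu$ in that sum has $\nu_{N-1}\ge0$, so Proposition~\ref{prop:even} applies to $F(\nu+\delta)=\widetilde F(\nu+\delta+(2,\dots,2))$. Only $\nu=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$ survives, and $\epsilon(\nu)=1$. Hence
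$$
\ip{\pi(F\sH),\lambda}=(-q)^{\vs(\lambda)}\,z^{\sum\rho_j}\,(-1)^{\sum_j\rho_j\lambda_{2j}+\sum_{j<l}\rho_j\rho_l}.
$$
The vector $\lambda+\delta$ has $k$ odd entries. So among the $j$ with $\rho_j$ odd, the same number $c$ have $\lambda_{2j}$ odd as have $\lambda_{2j}$ even. The last sign is thus $(-1)^{c+\binom{2c}2}=1$, and $\sum\rho_j=2\,\hs(\lambda)$. Also $v(\lambda)\equiv\vs(\lambda)\pmod2$. By \eqref{eq:chains} and Lemma~\ref{lem:pieri},
$$
B_N(2m)=\ip{D^{2m}\pi(F\sH),\emptyset}=\ip{\pi(F\bar p^m\sH),\emptyset}=\sum_{j\ge0}w^j\,(F\bar p^m)(N-1,\dots,2,1,-2j).
$$
Here odd last entries do not occur, because $F_S=0$ unless $|S|=k$.

By Lemma~\ref{lem:sort} with $e=1$, we may move the odd entries to the front, at the cost of a sign independent of $j$ and $m$. Use the variables of Lemma~\ref{lem:block} and put $\kappa=(k-1,\dots,1,0)$. Then $B_N(2m)$ is, up to this sign, the coefficient of $a^\kappa b^\kappa$ in $F_{[k]}\,\bar p^m/(1-wb_k)$. By Lemma~\ref{lem:block} and Cauchy's determinant, $F_{[k]}$ is a constant multiple of
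$$
\det\Bigl(\frac1{1-a_ib_j}\Bigr)\prod_{i,j}\frac{1-b_j/a_i}{1+b_j/a_i}\prod_i\Bigl(1+\frac q{a_i}\Bigr)\prod_{i<j}\frac{1+b_ib_j}{1-b_ib_j}.
$$
Expanding the determinant shows that for a symmetric power series $\Xi$,
$$[a^\kappa]\det\Bigl(\frac1{1-a_ib_j}\Bigr)\,\Xi(a_1^{-1},\dots,a_k^{-1})=\prod_{i<j}(b_i-b_j)\cdot\Xi(b_1,\dots,b_k).$$
So, up to a constant independent of $m$, $B_N(2m)$ equals
$$
[b^\kappa]\;\frac1{1-wb_k}\prod_{i<j}(b_i-b_j)\prod_{i\le j}\frac{1-b_ib_j}{1+b_ib_j}\prod_i(1+qb_i)\,\Bigl(\sum_i(b_i+b_i^{-1})\Bigr)^m .
$$
The case $m=0$ shows that the constant is $1$. We may now insert the factors $(1-wb_i)^{-1}$ for $i=k-1,\dots,1$ in turn. Each insertion adds $wb_i$ times a series antisymmetric in $b_i,b_{i+1}$, and this has no term $b^\kappa$. The first formula follows.

\smallskip
{\it Odd $N$.} Each partition $\lambda$ is obtained by adding a horizontal strip to a unique shape $\nu$ with even columns, namely the $\nu$ above. We have $\vs(\lambda)=\vs(\nu)$, and $\ell(\lambda)\le2k+1$ if and only if $\ell(\nu)\le2k$. Sj\"ostrand \cite[Proposition 6.4 and its proof]{Sjo1} showed the following. For a fixed $\nu\vdash2j$, the sum of $I_\lambda$ over the corresponding $\lambda\vdash2m+r$ is $\binom mjI_\nu$, and each nonzero term has $\hs(\lambda)=m-j$. Hence
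$$B_{2k+1}(2m+r)=\sum_j\binom mj w^{m-j}\,B_{2k}(2j)\big|_{w=0},$$
which is the second formula.

\smallskip
{\it Even $N$ and odd $n$.} Put $L(\lambda)=w^{\hs(\lambda)}q^{\vs(\lambda)}$, and let $\mu$ run over the partitions of $n=2m+1$ in $Y_N$. Counting white boxes gives
\begin{equation}\label{eq:add}
B_N(n+1)=\sum_\mu I_\mu\sum_is_i(\mu)L(\mu+\e_i),
\end{equation}
where $i$ runs over the rows in which a white box can be added. Since $p$ is central, Lemma~\ref{lem:pieri}(a) gives $DU^n\emptyset=U^{2m}DU\emptyset$. The vector $DU\emptyset$ arises from $(1)$ by removing one of the black boxes $(1,1)$ and $(N,0)$, and $U^{2m}$ adds dominoes. So the terms of $DU^n\emptyset$ in which a white box is removed cancel, and
\begin{equation}\label{eq:remove}
0=\sum_\mu I_\mu\sum_i(-1)^{i-1}s_i(\mu)L(\mu-\e_i),
\end{equation}
where $i$ runs over the rows in which a white box can be removed.

A white box contributes a factor $w$ to $L$ in an odd row, and a factor $q$ in an even row. Subtract $wq$ times \eqref{eq:remove} from \eqref{eq:add}, and write $s_i=s_i(\mu)$. The coefficient of $I_\mu L(\mu)$ becomes
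$$
w\sum_{\mu_i\text{ odd}}s_i+q\sum_{\mu_i\text{ even}}(-1)^is_i .
$$
We may let $i$ run over all of $[N]$ here, since the rows where the move is forbidden come in adjacent pairs of equal length, whose terms cancel. With $s_0=(-1)^n=-1$, the two sums are $\frac12\sum_i(s_i-s_{i-1})$ and $\frac12\sum_i(-1)^i(s_i+s_{i-1})$. Both telescope to $1$.
\end{proof}

For instance, $B_4(5)=w(w+2q)$ and $B_4(6)=w(w+q)(w+2q)$.

\begin{remark}
For a symmetric function $f$ and $j\le k$, the constant term of the product $\prod_{i<l}(1-b_l/b_i)\,f(b)\,(\sum b_i^{-1})^j$ is the Hall inner product of $f$ with $p_1^j$. So as $k\to\infty$, the series $\mathcal B_k(t;w)$ is computed by deleting the factors $1-b_l/b_i$ and $e^{t/b_i}$ and specializing $p_1\mapsto t$ and $p_i\mapsto0$ for $i>1$. The result is $e^{-t^2}e^{(w+q)t}e^{t^2}$. Thus $B_N(n)=(w+q)^{\lfloor n/2\rfloor}$ for $N\ge n$. This is Stanley's weighted identity \cite[Conjecture 3.3(a)]{Sta}, proved in~\cite{Lam1,Sjo1}, and it contains the last two identities of \eqref{eq:old}.
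\end{remark}

\end{document}
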